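# OPTIMAL LIMITS ON COMBINED EXOTIC EXPLANATIONS FOR NEUTRINO ANOMALIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** I derive the optimal limit on how fast a neutrino flavor probability can vary with $L/E$ when flavor changing neutral currents, violations of relativity, invisible decay and decoherence act together, with any strengths and any number of states. Suppose the damping rates vary no faster than $E^{\pm1}$ and there are no velocity splittings. Then no model without a mass splitting follows the first oscillation dip to better than 0.19, and the slope of the dip requires at least $1-1/\pi^2$ of the conventional $\delta m^2$. Both constants are best possible. A comparison at equal column density and equal $LE$ removes the condition on the velocities.

## 1. Introduction

The word "conspire" comes from the Latin for "to breathe together". The exotic explanations of the neutrino anomalies have mostly been tested one at a time, and have failed one at a time. Could they succeed by conspiring?

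In his 1999 review, Pakvasa [1] argued that oscillations due to mass are established only when the alternatives are eliminated. For propagation he listed non-orthogonal flavor states, flavor changing neutral currents (FCNC), violations of the equivalence principle or of Lorentz invariance, decay, and decoherence. Several already fitted the atmospheric data poorly [2]. Decay without an oscillation phase [3] and decoherence [4] survived.

Much has been done since. MINOS excluded the decay and decoherence formulas of Refs. [3,5] at 7 and 9 standard deviations [6]. Gonzalez-Garcia and Maltoni found the atmospheric parameters to be stable against sub-dominant new terms in the $\nu_\mu$–$\nu_\tau$ Hamiltonian [7]. Kostelecký and Mewes showed that two massless mechanisms together can imitate $L/E$ [8], and Barger et al. excluded nineteen three-flavor structures of this kind [9]. Most recently, Beccaria and Ternes bounded several damping scenarios with JUNO data [10].

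Each of these tests assumes a particular family of formulas. But the Hamiltonian and the damping need not commute [11], there may be many sterile states, and the density varies along the path. No finite list of fits covers all such cases.

Here I give one inequality which does, and show that it cannot be improved. The tools are classical: the theory of bounded analytic functions [12] and the hyperbolic secant pulse [13]. Without damping the inequality reduces to a bound of the Mandelstam–Tamm type [14]. As far as I know, the general inequality, its optimality and the resulting classification of spectra are new.

After describing the models I prove the inequality and construct models that reach it. The three anomalies come last.

## 2. Mixing, Decay and Decoherence Together

Take any finite number of states, with a density matrix obeying

$$
\frac{d\rho}{dx}=-i[H,\rho]-\sum_j\gamma_j\,\mathcal D_j\rho ,
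\qquad H=\frac{M^2}{2E}+V(x)+E\,C(x). \tag{1}
$$

The probability of interest is $P=\langle\beta|\rho(L)|\beta\rangle$, where $\rho(0)=|\alpha\rangle\langle\alpha|$. The mechanisms of Ref. [1] enter as follows.

1. The source and detector states $\alpha,\beta$ are any fixed unit vectors. Different flavors need not be orthogonal.
2. $V(x)$ is any energy-independent Hermitian matrix. It contains the ordinary matter potential and all FCNC and non-universal couplings.
3. $C(x)$ is any Hermitian matrix. It describes unequal limiting velocities or unequal couplings to gravity.
4. Invisible decay is a term $\mathcal D_j\rho=\frac12\{\Gamma_j,\rho\}$ with $\Gamma_j\ge0$.
5. Decoherence is a term $\mathcal D_j\rho=\frac12[J_j,[J_j,\rho]]$ with $J_j$ Hermitian, as in Ref. [5].

The rates $\gamma_j\ge0$ may depend on $E$. All coefficients may be bounded, piecewise continuous functions of $x$. Nothing is assumed to be small or to commute.

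Now consider a family of experiments depending smoothly on a parameter $\tau$. Put $s=x/L$, $h=LH$ and $g_j=L\gamma_j$, and let $\Gamma_j(s)$ and $J_j(s)$ be the same throughout the family. Only two numbers will matter. The first is

$$
\phi=\frac12\int_0^1 {\rm spread}\,(\partial_\tau h)\,ds , \tag{2}
$$

where the spread of a Hermitian matrix is its largest eigenvalue minus its smallest. The second is any $k>0$ such that

$$
|\partial_\tau g_j|\le k\,g_j\quad\text{for all } j \text{ and } s. \tag{3}
$$

Take $\tau=\ln(L/E)$. Let $\delta m^2$, $\delta V$ and $\delta v$ be the largest spreads of $M^2$, $V$ and $C$. There are three useful ways to vary $\tau$:

| Comparison | Held fixed | Upper bound on $\phi$ | $k$ for $\gamma_j\propto E^n$ |
|---|---|---|---|
| I | the path | $\delta m^2L/4E+\delta v\,EL/2$ | $\lvert n\rvert$ |
| II | $LE$, in one uniform medium | $\delta m^2L/4E+\delta V L/4$ | $\lvert 1-n\rvert/2$ |
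| III | $LE$, $LV(s)$ and $C(s)$ | $\delta m^2L/4E$ | $\lvert 1-n\rvert/2$ |

The entries follow by differentiating $h$ and $g_j$. In I, $E\propto e^{-\tau}$. In II and III, $L\propto e^{\tau/2}$ and $E\propto e^{-\tau/2}$. For a potential due to matter, III means equal composition and equal column density; the last column assumes rates independent of density.

Thus FCNC drop out of I, velocity differences drop out of II, and both drop out of III. The value $k=1$ covers time-dilated decay ($n=-1$) and the decoherence of Ref. [4] ($n=0$) in all three.

Two of the restrictions cannot be removed. Without (3), the law $P=e^{-\gamma(E)L}$ reproduces any positive spectrum at one baseline. And if non-Hermitian jump operators are allowed, a dissipator can be a mass term in disguise: for $U=e^{-iM^2/2\lambda}$, the term $(\lambda/E)(U\rho U^\dagger-\rho)$ tends to $-i[M^2/2E,\rho]$ as $\lambda\to\infty$.

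## 3. A Limit on the Slope

The main result is the following.

*For every family of Sec. 2, wherever $0<P<1$,*

$$
\boxed{\;\left|\frac{d\sqrt P}{d\tau}\right|\le
\max_{\sqrt P\le p\le1}\Big[\phi\sqrt{p^2-P}+k\sqrt{(1-p)(p-P)}\Big].\;} \tag{4}
$$

*The right side is the best possible for every $P$, $\phi$ and $k$.*

A simpler consequence is often enough. Write $P=\cos^2\Theta$ with $0\le\Theta\le\pi/2$, and $\kappa=|d\Theta/d\tau|$. Then

$$
\kappa\le\tfrac12\Big(\phi+\sqrt{\phi^2+k^2\sin^2\Theta}\Big),
\qquad\text{and so}\qquad
\phi\ge\kappa-\frac{k^2\sin^2\Theta}{4\kappa}\quad(\kappa>0). \tag{5}
$$

This agrees with (4) when $\phi=0$ and when $P\to0$.

The proof has four steps. Optimality is shown in Sec. 4.

**(a) Positive analytic functions.** Call $b(z)$ a *Schur function* if it is analytic with $|b|\le1$ for ${\rm Re}\,z>0$. Suppose $Q$ is a Schur function which is non-negative for real $z>0$. I claim that

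$$
Q(z)=|b(z)|^2\quad(z>0) \tag{6}
$$

for some Schur function $b$.

Assume $Q\not\equiv0$, and map to the unit disc by $\zeta=(z-1)/(z+1)$. The non-real zeros of $Q$ occur in conjugate pairs, and its real zeros have even order. Let $B$ be the Blaschke product formed from the zeros in the upper half of the disc and from the real zeros with half their order. Put $B^*(\zeta)=\overline{B(\bar\zeta)}$.

Then $BB^*$ is the full Blaschke product of $Q$. By the Riesz factorization theorem [12], $Q/BB^*$ has no zeros and has modulus at most 1. It therefore has an analytic square root $f$ with $|f|\le1$. Since $BB^*=|B|^2$ for real $\zeta$, the function $b=Bf$ satisfies (6).

The Schwarz–Pick lemma for the half-plane gives $|b'(1)|\le\frac12(1-|b(1)|^2)$. Hence

$$
|Q'(1)|\le\sqrt{Q(1)}\,\big(1-Q(1)\big). \tag{7}
$$

**(b) Complex damping rates.** Fix $\tau$. Define $k_j(s)=\partial_\tau g_j/(kg_j)$, with $k_j=0$ where $g_j=0$. By (3), $|k_j|\le1$. Let $\mathcal S_z(s_2,s_1)$ be the propagator of

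$$
\frac{dX}{ds}=-i[h,X]-\sum_j g_j\,z^{k_j}\,\mathcal D_jX . \tag{8}
$$

It is analytic for ${\rm Re}\,z>0$, and $z=1$ gives the physical evolution. For real $z>0$, Eq. (8) is a Lindblad equation with loss, so it preserves positivity.

In the inner product ${\rm Tr}\,X^\dagger Y$, the map $X\mapsto-i[h,X]$ is anti-Hermitian and each $\mathcal D_j$ is Hermitian and non-negative. Since ${\rm Re}\,z^{k_j}>0$,

$$
\frac{d}{ds}{\rm Tr}\,X^\dagger X=-2\sum_jg_j\,{\rm Re}(z^{k_j})\,{\rm Tr}(X^\dagger\mathcal D_jX)\le0 . \tag{9}
$$

So $\mathcal S_z$ is a contraction in the Hilbert–Schmidt norm throughout the half-plane, however large $h$ and $g_j$ may be.

**(c) The change in the Hamiltonian.** Up to a multiple of the identity, which has no effect, Eq. (2) lets us write

$$
\partial_\tau h=\phi\,w(s)\,m(s),\qquad m=m^\dagger,\quad\|m\|\le1,\quad w\ge0,\quad\int_0^1w\,ds=1 .
$$

For $\phi=0$ take $w=1$ and $m=0$. Continuing $h$ itself to complex values would spoil (9). I use instead a bounded insertion which reproduces its first derivative.

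Choose any $\eta>0$ and set

$$
S=\frac{\sqrt{\phi^2+\eta^2}}{k},\qquad \Lambda=S+\sqrt{1+S^2},\qquad W=\frac{\eta-i\phi m}{kS},
$$

$$
K_z(s)=(1+\Lambda\zeta W)(1+\zeta W/\Lambda)^{-1}. \tag{10}
$$

The matrix $W$ is normal and $\|W\|\le1$. The eigenvalues of $K_z/\Lambda$ have the form $(\Lambda^{-1}+u)/(1+\Lambda^{-1}u)$ with $|u|<1$, so they lie in the unit disc. Using $\Lambda-\Lambda^{-1}=2S$, we have

$$
\|K_z\|\le\Lambda,\qquad K_1=1,\qquad \partial_zK_z\big|_{z=1}=\frac{\eta-i\phi m}{k}. \tag{11}
$$

Now define

$$
Q(z)=\frac1{\Lambda^2}\int_0^1ds\,w(s)\,
\langle\beta|\,\mathcal S_z(1,s)\Big[K_z\,\big(\mathcal S_z(s,0)\rho(0)\big)\,K_{\bar z}^\dagger\Big]\,|\beta\rangle . \tag{12}
$$

This is analytic in $z$, and $|Q|\le1$ by (9) and (11). For real $z>0$ each operation preserves positivity, so $Q\ge0$. Step (a) therefore applies.

At $z=1$ we have $Q(1)=P/\Lambda^2$. Differentiating the two propagators gives $1/k$ times the part of $dP/d\tau$ due to the rates. Differentiating the two factors $K$ inserts $(2\eta\rho-i\phi[m,\rho])/k$ at the point $s$. After integration with weight $w$, the commutator term is exactly the first-order perturbation formula for the part of $dP/d\tau$ due to $h$, again divided by $k$. Thus

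$$
Q'(1)=\frac1{k\Lambda^2}\Big(\frac{dP}{d\tau}+2\eta P\Big).
$$

Inserting this in (7) gives $d\sqrt P/d\tau\le\frac k2(\Lambda-P/\Lambda)-\eta\sqrt P$. The same argument applies with $\tau$ reversed. Therefore

$$
\left|\frac{d\sqrt P}{d\tau}\right|\le
\frac{1+P}2\sqrt{\phi^2+\eta^2}+\frac{1-P}2\sqrt{k^2+\phi^2+\eta^2}-\eta\sqrt P . \tag{13}
$$

**(d) The choice of $\eta$.** Taking $\eta=\phi\cot\Theta$, or $\eta\to0$ if $\phi=0$, turns (13) into (5).

For the best choice, use $\sqrt{k^2+A^2}=\max_{|c|\le1}\big(cA+k\sqrt{1-c^2}\big)$ and substitute $p=\frac12[1+P+(1-P)c]$. The right side of (13) becomes the maximum over $p$ of

$$
p\sqrt{\phi^2+\eta^2}-\eta\sqrt P+k\sqrt{(1-p)(p-P)} . \tag{14}
$$

The maximizing $c$ is positive, so $p$ may be restricted to the compact interval $[\sqrt P,1]$.

Expression (14) is continuous, convex in $\eta$ and concave in $p$. By the minimax theorem [15], the infimum over $\eta$ and the maximum over $p$ can be exchanged. The infimum of the first two terms is $\phi\sqrt{p^2-P}$. This proves (4).

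## 4. Models that Reach the Limit

By rescaling $\tau$ it is enough to treat $k=1$. Work on a fixed path with $z=E_0/E$.

**(a) A single layer.** Let FCNC couple a stable state, with amplitude $a$, to an unstable state, with amplitude $u$, in a layer of hyperbolic secant profile:

$$
ia'=\omega\,{\rm sech}(\omega x)\,u,\qquad
iu'=\omega\,{\rm sech}(\omega x)\,a-i\xi u,\qquad \xi=\gamma z+i\Delta . \tag{15}
$$

Here $\gamma z$ is the time-dilated damping and $\Delta$ is a diagonal potential. This is the Rosen–Zener problem, or the $2\pi$ pulse of optics [13], with a complex detuning. Substitution verifies the solution

$$
a=\frac{\xi-\omega\tanh\omega x}{\xi+\omega},\qquad
u=\frac{-i\omega\,{\rm sech}\,\omega x}{\xi+\omega}.
$$

So the layer multiplies the stable amplitude by

$$
B(z)=\frac{z-z_0}{z+\bar z_0},\qquad z_0=\frac{\omega-i\Delta}{\gamma}. \tag{16}
$$

Any $z_0$ in the right half-plane can be obtained.

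Cutting the layer off at $|x|=\ell$ changes the result by $O(e^{-\omega\ell})$, uniformly for ${\rm Re}\,z>0$. This is because the solution is that close to its limits at $x=\pm\ell$ and the evolution is a contraction. By increasing $\gamma$, $\omega$ and $\Delta$ together, the layer can also be made as thin as we wish.

**(b) Two layers and a mass term.** Take two stable states, spanning a plane, and one unstable state. Given $P$ and $\phi$, let $p$ be the maximizer in (4). We have $p<1$, since the last term of (4) has slope $-\infty$ at $p=1$. Choose real vectors $\psi,\chi$ in the plane with

$$
|\psi|^2=|\chi|^2=p,\qquad\chi\cdot\psi=\sqrt P .
$$

For a real unit vector $e$, let $\psi_\perp$ be the part of $\psi$ orthogonal to $e$, and put $R^2=1-p+(\psi\cdot e)^2$. Start from the unit vector $\psi_\perp+Re$ and apply a thin layer to the component $e$. The result is

$$
\psi_z=\psi_\perp+R\,B(z)\,e .
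$$

Choose a real $z_0$ with $B(1)=\psi\cdot e/R$, so that $\psi_1=\psi$. Since $B'(1)=\frac12(1-B(1)^2)$, the derivative at $z=1$ is $\psi'=(1-p)e/2R$.

Now $R^2=e\cdot Ae$ with $A=(1-p)I+\psi\psi^T$, whose inverse is $(I-\psi\psi^T)/(1-p)$. Taking $e$ along $A^{-1}\chi$ gives

$$
\chi\cdot\psi'=\frac{1-p}{2}\sqrt{\chi\cdot A^{-1}\chi}=\frac12\sqrt{(1-p)(p-P)} . \tag{17}
$$

A second thin layer just before the detector produces $\chi_z$ in the same way, with $\psi$ and $\chi$ interchanged.

Between the layers let $M^2=\bar m^2+\frac12\delta m^2\sigma_y$ on the plane, with $\delta m^2L/4E_0=\phi$. Give the unstable state the squared mass $\bar m^2$. Add a constant potential which cancels the splitting at $z=1$. This stretch rotates the plane through the angle $\phi(z-1)$, and we orient the rotation from $\psi$ towards $\chi$.

The full amplitude is the product of $\chi_z$ with the rotated $\psi_z$. At $z=1$ it equals $\sqrt P$. The rotation contributes $\phi\sqrt{p^2-P}$ to its derivative, and each layer contributes (17). The sum is the right side of (4).

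The errors from cutting off the layers, and from the mass term inside them, tend to zero locally uniformly in $z$. Their derivatives then do so too. Hence three states suffice to approach (4) arbitrarily closely. Short potentials at the two ends can supply fixed rotations, so the same holds for survival probabilities, $\alpha=\beta$.

These models are not meant to be realistic. They show that (4) can be improved only by further assumptions, for instance on the density profile.

## 5. Spectra without Mass Splitting

Suppose that $\phi=0$ along the family. This holds for degenerate masses in comparison III, and also in comparison I if $\delta v=0$. Define

$$
q(P)=\frac{1-\sqrt P}{1+\sqrt P}.
$$

Equation (4) becomes $|d\ln q/d\tau|\le k$. For two points whose values of $L/E$ differ by a factor $r\ge1$, in either order, integration gives $q(P_2)\le r^kq(P_1)$. Equivalently,

$$
\boxed{\;P_1\le\left(\frac{\sqrt{P_2}+t}{1+t\sqrt{P_2}}\right)^2,\qquad t=\frac{r^k-1}{r^k+1}.\;} \tag{18}
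$$

If $P$ touches 0 or 1, one integrates over a subinterval where it lies strictly between $P_1$ and $P_2$ and uses continuity.

**1. Finite resolution.** The right side of (18) has derivative $(1-t^2)(1+t/\sqrt{P_2})/(1+t\sqrt{P_2})^3$, which decreases with $P_2$. It is therefore concave. By Jensen's inequality, (18) also holds for two bin averages, provided their distributions of true energy can be paired off with ratios at most $r$.

**2. All possible spectra.** Let the rates be power laws, $g_j\propto z^{k_j}$, with $z=e^\tau$ and $|k_j|\le1$. Then $P(z)$ itself satisfies the hypotheses of Sec. 3(a), so $P=|b|^2$ for a Schur function $b$. By Montel's theorem, limits of such spectra have the same form.

Conversely, a succession of layers (16) gives any finite Blaschke product, up to a phase. By Carathéodory's theorem [12], such products approximate every Schur function locally uniformly. We conclude:

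*The spectra of these models, together with their limits, are exactly the squared moduli of Schur functions. Two states with FCNC and decay already give all of them.*

Extra sterile states and decoherence thus add no new shapes.

**3. The best imitation of a dip.** Let $k=1$. How closely can $P$ follow $\cos^2y$, with $y\propto L/E$, over $0<y\le\pi/2$? A single layer gives

$$
P_c(y)=\left(\frac{1-cy}{1+cy}\right)^2,\qquad 0\le c\le 2/\pi . \tag{19}
$$

The function $\cos y-\sqrt{P_c}$ is strictly concave and vanishes at $y=0$. So any point where $\cos^2y>P_c$ precedes any point where $\cos^2y<P_c$.

At $c=0$ the curve $P_c$ lies wholly above $\cos^2y$, and at $c=2/\pi$ it lies wholly below. For some $c$ in between, $\cos^2y-P_c$ therefore has a maximum $+d$ at $y_1$ and a minimum $-d$ at $y_2$, with $y_1<y_2$.

Suppose some model had error less than $d$ at both points. Then $P(y_1)>P_c(y_1)$ and $P(y_2)<P_c(y_2)$. Since $q$ is decreasing and $q(P_c)=cy$,

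$$
q(P(y_2))>\frac{y_2}{y_1}\,q(P(y_1)),
$$

which contradicts (18). Hence $d$ is exactly the infimum of the maximum error over all models.

For $c=0.26$ the two extremes are $+0.1898$ near $y=0.39$ and $-0.1902$ near $y=1.44$. Both increase with $c$, so $d$ lies between their moduli:

$$
d=0.190 . \tag{20}
$$

For comparison, the pure exponential $e^{-1.07y}$, a special case of the decay law of Ref. [3], has maximum error 0.197. The most elaborate conspiracy improves on it by less than 0.01.

## 6. LSND

The inequality adds nothing here. A rare muon decay [1] is an effect at the source and lies outside Eq. (1). As for propagation, an appearance probability of $3\times10^{-3}$ is so small that (18) with $k=1$ allows it to vanish within a 12% change of energy.

## 7. Solar Neutrinos

The solar fluxes are produced in different regions of the Sun and do not share one path. The FCNC solution reviewed in Ref. [1] relied on just this. Reactor neutrinos test the same oscillation on a fixed path, so comparison I applies to them.

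JUNO, at 52.5 km, finds $\sin^2\theta_{12}=0.3036$ and $\delta m^2_{21}=7.388\times10^{-5}\ {\rm eV}^2$ [16]. Take the vacuum formula with $\sin^2\theta_{13}=0.022$, and give the fast oscillation its least favorable phase at each energy. The fitted curve then has $P\le0.165$ at the dip near 3.1 MeV. Away from the dip:

| $E/E_{\rm dip}$ | Fitted curve | Limit (18), $k=1$ |
|---|---|---|
| 2/3 | $P\ge0.519$ | $P\le0.315$ |
| 2 | $P\ge0.519$ | $P\le0.425$ |

So with $\delta m^2=\delta v=0$, no combination of non-orthogonality, FCNC, decay and decoherence with $k=1$ reproduces this curve. Rates varying as fast as $E^{\pm2}$ also fail: for $k=2$ the limit in the first row rises only to 0.468.

## 8. Atmospheric Neutrinos

The atmospheric oscillation is measured on a fixed path by the long baseline beams. The MINOS best fit [6] is $P=\cos^2y$, with $y=\delta m^2_{\rm fit}L/4E$ and $\delta m^2_{\rm fit}=2.32\times10^{-3}\ {\rm eV}^2$. The dip is near 1.4 GeV.

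First let $\delta m^2=\delta v=0$ and $k=1$. By (20), every model misses this curve by about 0.19 or more, near either 1.1 or 4.0 times the dip energy. The conflict does not require a sharply resolved dip. If $P=0.854$ at $4E_{\rm dip}$, as on the fitted curve, then (18) forces $P\ge0.52$ at the dip itself.

Next allow a true splitting $\delta m^2$, which is the full spread of the squared masses of the propagating states. On the fitted curve $\Theta=y$ and $\kappa=y$. Letting $y\to\pi/2$ in (5) gives $\phi\ge\pi/2-k^2/2\pi$. With $\delta v=0$ this is

$$
\delta m^2\ge\Big(1-\frac{k^2}{\pi^2}\Big)\,\delta m^2_{\rm fit}. \tag{21}
$$

The factor is 0.899 for $k=1$ and 0.595 for $k=2$. By Sec. 4, no larger factor follows from the slope at the dip alone.

A derivative is not essential. Put $\mu=\delta m^2/\delta m^2_{\rm fit}$ and $k=1$, and integrate (5) with $\sin\Theta\le1$ from $y=\pi/4$ to $\pi/2$. This gives

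$$
\frac\pi4\le G\Big(\frac{\mu\pi}2\Big)-G\Big(\frac{\mu\pi}4\Big),\qquad
G(\phi)=\tfrac12\Big[\phi+\sqrt{1+\phi^2}-{\rm arsinh}\frac1\phi\Big]. \tag{22}
$$

The right side increases with $\mu$ and equals 0.784 at $\mu=0.80$. The two values $P(2E_{\rm dip})=\frac12$ and $P(E_{\rm dip})=0$ therefore already require $\mu>0.80$.

The condition on $\delta v$ cannot be dropped on a single path, because of the see-saw of Ref. [8]. Let FCNC of strength $\epsilon N$, where $N$ is the density, couple $(\nu_\mu+\nu_\tau)/\sqrt2$ to a massless state with a different velocity. For $\delta v\,E\gg\epsilon N$ the level shifts by $\epsilon^2N^2/(\delta v\,E)$, and

$$
P\simeq\cos^2\frac{\epsilon^2N^2L}{2\,\delta v\,E}
=\cos^2\frac{\epsilon^2(NL)^2}{2\,\delta v\,(LE)} . \tag{23}
$$

At one density this is the conventional law. Super-Kamiokande has tested particular density-dependent splittings and prefers a constant one [17].

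Comparison III gives a test which needs no particular model. Along it the phase in (23) stays fixed, whereas a phase due to mass grows as $L^2$. Equations (18), (20) and (21) hold there for arbitrary $V$ and $C$ together. Two paths of equal composition and column density but different lengths, compared at equal $LE$, therefore suffice in principle. If their probabilities violate (18), every model of Sec. 2 with that $k$ must have a mass splitting.

## 9. Conclusion

Inequality (4) covers all the propagation mechanisms of Ref. [1] at once, for any number of states, and is optimal. FCNC, decay and decoherence with $k=1$ can together supply at most a fraction $1/\pi^2$ of the slope of the first dip. The rest must come from a splitting of masses or of velocities, and comparison III distinguishes the two.

The numerical comparisons above use published best-fit curves. I have not refitted any events and attach no confidence level to them. I know of no existing pair of experiments that realizes comparison III. Visible decay with regenerated daughters, and environments with memory, are not treated.

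## References

1. S. Pakvasa, *Exotic Explanations for Neutrino Anomalies*, UH-511-932-99, 8th International Symposium on Neutrino Telescopes, Venice (1999).
2. P. Lipari and M. Lusignoli, Phys. Rev. D **60**, 013003 (1999); G. L. Fogli, E. Lisi, A. Marrone and G. Scioscia, Phys. Rev. D **60**, 053006 (1999).
3. V. Barger et al., Phys. Lett. B **462**, 109 (1999).
4. Y. Grossman and M. P. Worah, hep-ph/9807511.
5. E. Lisi, A. Marrone and D. Montanino, Phys. Rev. Lett. **85**, 1166 (2000).
6. P. Adamson et al. (MINOS), arXiv:1103.0340.
7. M. C. Gonzalez-Garcia and M. Maltoni, Phys. Rev. D **70**, 033010 (2004).
8. V. A. Kostelecký and M. Mewes, Phys. Rev. D **70**, 031902 (2004); see also hep-ph/0309025.
9. V. Barger, J. Liao, D. Marfatia and K. Whisnant, arXiv:1106.6023.
10. M. Beccaria and C. A. Ternes, arXiv:2606.13362.
11. D. S. Chattopadhyay et al., arXiv:2111.13128.
12. J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981), Chapters I and II.
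13. N. Rosen and C. Zener, Phys. Rev. **40**, 502 (1932); S. L. McCall and E. L. Hahn, Phys. Rev. **183**, 457 (1969).
14. L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945).
15. M. Sion, Pacific J. Math. **8**, 171 (1958).
16. T. Adam et al. (JUNO), arXiv:2609.37895, with values as quoted in Ref. [10]; see also A. Abusleme et al. (JUNO), arXiv:2511.14593.
17. Super-Kamiokande Collaboration, arXiv:0801.0776.
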